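\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\medskip #1.\ }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{\bf Global $C^1$ Regularity in Optimal Stopping\\ without a Differentiable Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
De Angelis and Peskir proved that the value function of an optimal stopping problem is $C^1$ at a probabilistically regular boundary point when the process has a $C^1$ flow. We remove the flow and determine how rough the coefficients may be. For a non-degenerate time-inhomogeneous diffusion in any dimension, Dini continuous data give $C^1$ regularity in time and space, and this fails for every modulus of continuity that is not Dini. Moreover, at an arbitrary boundary point, $C^1$ regularity is then equivalent to smooth fit from the right in time. For a Lipschitz value function we also treat stable-like processes of order $\alpha\in(0,2)$ with H\"older kernels of exponent $\beta>(1-\alpha)^+$, and degenerate jump diffusions with Lipschitz coefficients. Examples show that the exponents $1-\alpha$ and $1$ cannot be improved.
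\end{quote}

\section{Introduction}

The regularity of a value function $V$ inside the continuation set $C$ is a question of linear theory. Its regularity across $\partial C$ is harder, because the boundary is unknown. De Angelis and Peskir \cite{DP} showed that very little has to be known about it: probabilistic regularity of a boundary point for the stopping set $D$, or for its interior, makes $V$ continuously differentiable there. Their theorems ask much more of the process. Theorems 8 and 10 of \cite{DP} require a $C^1$ stochastic flow, and the sufficient condition quoted there is that the coefficients have locally Lipschitz derivatives. Theorems 13 and 15, on the time derivative, use dynamics that do not depend on the initial time and a running gain that is Lipschitz in time. Inside $C$, on the other hand, Dini continuous coefficients suffice for a non-degenerate diffusion. Such coefficients need not produce a flow.

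The analytic results known to us leave this gap open. Continuity of the time derivative for the heat operator was studied in \cite{CF} for solutions monotone in time, and in \cite{CPS,ACM} under thickness or density conditions on the contact set. Blanchet, Dolbeault and Monneau \cite{BDM} allow H\"older coefficients in one space dimension, with a strictly positive running cost. They obtain continuity at almost every time, continuity at every time for monotone solutions, and an energy criterion for continuity at a point. Lindgren and Monneau \cite{LM} obtain second order expansions at free boundary points for the heat operator with a Dini right-hand side. For non-local operators, \cite{CRS,RW} treat translation invariant kernels, and \cite{PP,FR} add a drift to the fractional Laplacian of order at least one. The recent paper \cite{BF} derives spatial $C^1$ regularity from smoothing properties of the semigroup.

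The main result of this paper (Theorem 10) closes the gap for non-degenerate diffusions. If the data are Dini continuous in $(t,x)$, then $V$ is $C^1$ in $(t,x)$ at every boundary point that is probabilistically regular for $D$. The dimension is arbitrary, the hypotheses are local, and we assume no monotonicity, no sign of the running gain and no regularity for the interior of $D$. The theorem also gives a necessary and sufficient condition for $C^1$ regularity at an arbitrary boundary point. Example 12 shows that for any modulus that is not Dini, $V$ may fail to be differentiable at a probabilistically regular point.

Section 2 describes three classes of processes. Sections 3 and 4 deal with the first two, which are jump diffusions with Lipschitz coefficients and stable-like processes with H\"older kernels. There a coupling replaces the flow (Theorem 3), and Example 5 shows that the exponents are sharp. Sections 5 and 6, which can be read independently of Sections 3 and 4, prove the main result. We freeze the coefficients on a geometric sequence of scales and show that a bound on the time derivative passes from one scale to the next with a loss that is \emph{linear} in the freezing error (Lemma 8). This is what makes the Dini condition sufficient. The same iteration records whether Brownian motion visits the set where the time derivative is small, and this links a failure of smooth fit to probabilistic irregularity. We do not treat infinite activity jumps with non-Lipschitz dependence on time.

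\section{Problem formulation}

This section fixes the notation and the hypotheses. The letters $K$ and $c$ denote positive constants that may change from line to line.

\step1 \emph{Optimal stopping problem}. Let $Z$ be a standard Markov process in $\R^n$ that starts at $p$ under $\PP_p$. It may be a time-space process $Z_s=(t+s,X_{t+s})$, in which case $p=(t,x)$ and $n=1+d$. For continuous functions $G$, $H$ and $\lambda\ge0$ put $\Lambda_s=\int_0^s\lambda(Z_v)\,dv$ and
\begin{equation}\label{V}
V(p)=\sup_\tau\EE_p\Big[e^{-\Lambda_\tau}G(Z_\tau)+\int_0^\tau e^{-\Lambda_s}H(Z_s)\,ds\Big],
\end{equation}
where $\tau\le T-t$ if there is a finite horizon $T$. We write
\[
u=V-G,\qquad C=\{u>0\},\qquad D=\{u=0\},
\]
and $\tau_D$ for the first entry time of $Z$ into $D$. Throughout, the problem is assumed to be \emph{well posed}: $V$ is continuous and, for bounded admissible stopping times,
\begin{equation}\label{dpp}
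V(p)\ge\EE_p\Big[e^{-\Lambda_\tau}V(Z_\tau)+\int_0^\tau e^{-\Lambda_s}H(Z_s)\,ds\Big],\quad\text{with equality if }\tau\le\tau_D .
\end{equation}
This is the usual consequence of the optimality of $\tau_D$ (see \cite{PS}). It holds in any filtration in which $Z$ is Markov.

\step2 \emph{Boundary point regularity}. A point $z\in\partial C$ is \emph{probabilistically regular} for a set $A$ if $\inf\{s>0: Z_s\in A\}=0$ almost surely under $\PP_z$. As in \cite{DP}, it is \emph{Green regular} if $\PP_p(\tau_D\ge\delta)\to0$ as $p\to z$ for every $\delta>0$. These notions differ from that of a regular point in the free boundary literature.

\step3 \emph{Continuous smooth fit}. Let $G$ be $C^1$ near $z\in\partial C$. We say that \emph{continuous smooth fit} holds at $z$ if
\begin{equation}\label{fit}
u(p)-u(p')=o(|p-p'|)\quad\text{as }p,p'\to z .
\end{equation}
Then $V$ is differentiable at $z$, its derivative there equals that of $G$, and its derivative is continuous at $z$ along the points where it exists. If $G$ is $C^1$, $V$ is $C^1$ on $C$ and \eqref{fit} holds on all of $\partial C$, then $V$ is globally $C^1$.

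\step4 \emph{Three classes of processes}. The first two classes are defined globally and the third locally.

\smallskip
(L) \emph{Lipschitz jump diffusions}. The process solves
\[
dZ_s=b(Z_s)\,ds+\sigma(Z_s)\,dB_s+\int j(Z_{s-},y)\,\tilde N(ds,dy),
\]
where $\tilde N$ is a compensated Poisson measure of intensity $ds\,\nu(dy)$. The maps $b$, $\sigma$ and $p\mapsto j(p,\cdot)\in L^2(\nu)$ are Lipschitz. Any degeneracy is allowed, so time may be one of the coordinates.

\smallskip
(S) \emph{Stable-like processes}. The process solves a well-posed martingale problem (see \cite{LZ} for this question) for the operator
\[
b(x)\cdot\nabla F(x)+\int_{\R^n}\big(F(x+y)-F(x)-1_{\{\alpha\ge1,\,|y|\le1\}}\,y\cdot\nabla F(x)\big)\frac{\kappa(x,y)}{|y|^{n+\alpha}}\,dy .
\]
Here $\alpha\in(0,2)$, the drift $b$ is bounded and Lipschitz, and
\[
K^{-1}\le\kappa\le K,\qquad|\kappa(x,y)-\kappa(x',y)|\le K|x-x'|^\beta,\qquad(1-\alpha)^+<\beta\le1 .
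\]
In the variable $y$ the function $\kappa$ is only measurable, and it need not be symmetric.

\smallskip
(E) \emph{Elliptic diffusions with Dini data}. Here $Z$ is a time-space process and $z$ lies before the horizon. In a neighbourhood $U$ of $z$ the process $X$ has no jumps and is a weak solution of $dX=b(Z)\,ds+a(Z)^{1/2}dB$, with $a$ positive definite. We put
\[
\mathcal A=\partial_t+\tfrac12\tr(a\nabla^2)+b\cdot\nabla-\lambda,
\]
where $\nabla$ acts in space. We assume that $G\in C^{1,2}(U)$ and that $a$, $b$, $\lambda$ and $\tilde H:=\mathcal AG+H$ are Dini continuous on $U$. A function $\varphi$ is \emph{Dini continuous} if $|\varphi(p)-\varphi(p')|\le\omega(\|p-p'\|)$, where $\|(t,x)\|=|t|^{1/2}+|x|$ and $\omega$ is a concave increasing modulus with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(s)}s\,ds<\infty .
\end{equation}

\section{Coupling and Green regularity}

In this section we construct the substitute for a flow in the classes (L) and (S). Fix a smooth compactly supported map $\pi:\R^n\to\R^n$ with $\pi(\xi)=\xi$ for $|\xi|\le1$. Fix also a function $\rho$, smooth away from $0$ and constant outside a ball, with $\rho(\xi)=|\xi|$ for $|\xi|\le1$ and $1\le\rho\le2$ elsewhere.

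\head{Lemma 1.}\emph{Assume {\rm(L)} or {\rm(S)}. For $p\ne p'$ there are processes $Z$ and $Z'$ with laws $\PP_p$ and $\PP_{p'}$, each Markov in a common filtration, with the following properties. Write $r=|p-p'|$, $\xi_t=Z_t-Z'_t$ and $\rho_t=\rho(\xi_t)$. Then
\begin{equation}\label{c1}
\EE\rho_\tau\le Kr\quad\text{for all stopping times }\tau\le1 .
\end{equation}
For each $\eta\in(0,1)$ there is $\delta\in(0,\eta)$ such that, if $r\le\delta$, if $\tau\le\delta$ is a stopping time of $Z$, and if $A\in\mathcal F^Z_\tau$, then
\begin{gather}
\PP\Big(\sup_{t\le\delta}|\xi_t|>\eta\Big)\le\eta r,\qquad|\EE\pi(\xi_\tau)-(p-p')|\le\eta r,\label{c2}\\
\EE[\rho_\tau;A]\le\big(\eta+K\sqrt{\PP(A)}\,\big)\,r .\label{c3}
\end{gather}
Neither $K$ nor $\delta$ depends on $p,p'$, and $K$ does not depend on $\eta$.}

\medskip
Under (S) we use a variant of the refined basic coupling of Luo and Wang \cite{LW}, in which the distance either vanishes or doubles. We attach these moves to jumps much larger than the distance. Then $Z$ alone carries almost no information about which move occurred, and this gives \eqref{c3}.

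\head{Proof.}1. Under (L) we drive both equations by the same noise. The inequalities of Doob and Gronwall give $\EE\sup_{t\le1}|\xi_t|^2\le Kr^2$ and $\EE\sup_{t\le\delta}|\xi_t-\xi_0|^2\le K\delta r^2$. All the claims follow by the Chebyshev and Cauchy--Schwarz inequalities.

\step2 Assume (S). Choose $\eps>0$ with $\eps(2+2\alpha)<\beta-(1-\alpha)^+$, and put $\mu=1-\alpha+\eps(1+2\alpha)$. Thus $\mu+\eps<\beta-(\alpha-1)^+\le1$. Let $\vartheta$ be a smooth probability density supported in the unit ball. When the pair is at $(x,x')$, let $k$ and $k'$ be the jump densities at $x$ and $x'$, and let $\xi=x-x'$. If $0<|\xi|<1$ put
\[
R=|\xi|^{1-2\eps},\qquad J=c\,(1-|\xi|)R^{-\alpha},\qquad g_\pm(y)=JR^{-n}\vartheta\big((y\pm\xi/2)/R\big),
\]
and otherwise put $J=0$ and $g_\pm=0$. The functions $g_\pm$ vanish for $|y|>2R$, so $g_++g_-\le k\wedge k'$ if $c$ is small. The pair makes the following jumps:
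\[
\begin{array}{c|ccccc}
\text{jump}&(y,y+\xi)&(y,y-\xi)&(y,y)&(y,0)&(0,y)\\ \hline
\text{density}&g_+&g_-&k\wedge k'-g_+-g_-&(k-k')^+&(k'-k)^+
\end{array}
\]
Since $g_\pm(y\mp\xi)=g_\mp(y)$, the marginal jump densities are $k$ and $k'$. We give each component the drift and compensation prescribed by (S).

These characteristics are bounded, have uniformly small tails, and are continuous in $(x,x')$. Continuity on the diagonal holds because $\int|y|^2g_\pm\,dy\le KR^{2-\alpha}$. Hence the martingale problem for the pair has a solution \cite[Section IX.2]{JS}. Let $T_i$ be the first time at which $|\xi_t|\le1/i$, and let $T_\infty=\lim T_i$. By quasi-left-continuity $\xi_{T_\infty}=0$ if $T_\infty<\infty$, and we set $Z'=Z$ from then on. By well-posedness each component has the required law and is Markov in the joint filtration. Below we apply It\^o's formula up to $T_i$ and let $i\to\infty$. Time integrals of powers of $\rho$ stop at $T_\infty$.

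\step3 Let $F$ be bounded and Lipschitz, and $C^2$ away from $0$ with $|\nabla^2F|\le K/\rho$. Then the drift of $F(\xi_t)$ equals
\begin{equation}\label{drift}
J\big(F(2\xi)-2F(\xi)+F(0)\big)+O(\rho^{\mu+\eps}).
\end{equation}
Indeed, the first two types of jump give the first term, the third type does not move $\xi$, and $b$ contributes $O(\rho)$. Since $|k-k'|\le K\rho^\beta|y|^{-n-\alpha}$, the last two types contribute $O(\rho^\beta)$ if $\alpha<1$. If $\alpha\ge1$ they contribute, together with their compensation, at most
\begin{equation}\label{res}
K\rho^\beta\int\min\big(|y|^2/\rho,\,|y|,\,1\big)\frac{dy}{|y|^{n+\alpha}}\le K\rho^{\beta-(\alpha-1)^+}(1+|\log\rho|)\le K\rho^{\mu+\eps}.
\end{equation}
The inequalities in \eqref{res} hold for every $\alpha\in(0,2)$.

Take $F=\rho-\rho^{1+\eps}/4$, which lies between $\rho/2$ and $\rho$. For $|\xi|\le1/2$ the first term of \eqref{drift} is at most $-c\rho^\mu$. Also $\rho^{\mu+\eps}\le\gamma\rho^\mu+K_\gamma\rho$ for every $\gamma>0$. So the drift is at most $-c\rho^\mu+KF$ everywhere, and
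\begin{equation}\label{super}
e^{-Kt}F(\xi_t)+c\int_0^te^{-Ks}\rho_s^\mu\,ds\quad\text{is a supermartingale.}
\end{equation}
This gives \eqref{c1} and $\EE\int_0^1\rho_s^\mu\,ds\le Kr$. The same interpolation then gives
\begin{equation}\label{small}
\EE\int_0^\delta\rho_s^{\mu+\eps}\,ds\le I(\delta)\,r,\quad\text{where }I(\delta)\to0\text{ as }\delta\downarrow0 .
\end{equation}
The first term of \eqref{drift} vanishes for small $\xi$ if $F$ is $\rho$, a component of $\pi$, or a smooth function with values in $[0,1]$ that equals $0$ for $|\xi|\le\eta/2$ and $1$ for $|\xi|\ge\eta$. For these functions the drift is therefore $O(\rho^{\mu+\eps})$, and \eqref{small} yields \eqref{c2}.

\step4 Let $N_t=\PP(A\,|\,\mathcal F^Z_t)$. This is a martingale in the joint filtration too. By the representation theorem for well-posed martingale problems \cite[Theorem III.4.29]{JS}, $N-\PP(A)$ is the integral of a predictable function $h_t(y)$, with $|h|\le1$, against the compensated jump measure of $Z$. Put $\Gamma_t=\int h_t^2k\,dy$. Since $0\le N\le1$, the conditional expectation of $\int_S^\infty\Gamma_t\,dt$ at any stopping time $S$ is at most $1$.

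We estimate the drift of $[N,\rho]$. For $|\xi|\le1/2$ the first two types of jump contribute
\[
|\xi|\int h\,(g_--g_+)\,dy=O\big(|\xi|\,J\,|\xi|/R\big)=O(\rho^{\mu+\eps}),
\]
and for $|\xi|>1/2$ their contribution is bounded. The fourth type contributes at most $K\rho^\beta\int|h|\,(1\wedge|y|)\,k\,dy$. We use $|h||y|\le\rho h^2+|y|^2/\rho$ for $|y|\le\rho$, and then \eqref{res}, to bound this by $K\rho^{1+\beta}\Gamma+K\rho^{\mu+\eps}$. The other types contribute nothing. Integration by parts in $N_\tau\rho_\tau$ now gives, for $r\le1$,
\[
\EE[\rho_\tau;A]\le\PP(A)\,r+KI(\delta)\,r+K\,\EE\int_0^\delta\rho_t^{1+\beta}\Gamma_t\,dt .
\]
Let $\rho^*_t=\sup_{s\le t}\rho_s$. Replacing $\rho$ by $\rho^*$, integrating by parts and using the conditional bound on $\int\Gamma$, we see that the last expectation is at most $\EE(\rho^*_\delta)^{1+\beta}$. By \eqref{c1} we have $\PP(\rho^*_\delta>s)\le Kr/s$. Hence
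\[
\EE(\rho^*_\delta)^{1+\beta}\le K\gamma^\beta r+4\,\PP(\rho^*_\delta>\gamma)\quad\text{for }\gamma\in(0,1).
\]
Choosing $\gamma$ small, and then $\delta$ small by \eqref{c2} with $\gamma$ in place of $\eta$, we obtain \eqref{c3}. \qed

\head{Corollary 2.}\emph{Assume {\rm(L)} or {\rm(S)}. A point $z\in\partial C$ is Green regular if it is probabilistically regular for the interior $D^\circ$, or if $Z$ is strong Feller and $z$ is probabilistically regular for $D$.}

\head{Proof.}The second case is \cite[Corollary 2]{DP}. In the first case fix $\delta,\eta>0$. By right-continuity there is a finite set $S\subset(0,\delta)$ with $\PP_z(Z_s\in D^\circ\text{ for some }s\in S)>1-\eta$. By \eqref{c1} the finite-dimensional laws of $Z$ on $[0,1]$ are weakly continuous in the starting point. Since $D^\circ$ is open, the same inequality holds under $\PP_p$ for $p$ near $z$. \qed

\section{Continuity of the space derivative}

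We now use the coupling to pass from Lipschitz continuity of $V$ to continuous smooth fit. The idea of such a passage is the `lifting' of \cite[Example 17]{DP}.

\head{Theorem 3.}\emph{Assume {\rm(L)} or {\rm(S)}, and let $V$, $H$ and $\lambda$ be bounded and Lipschitz on $\R^n$. Let $G$ be $C^1$ near $z\in\partial C$. If $z$ is Green regular, and in particular under either condition of Corollary 2, then continuous smooth fit \eqref{fit} holds at $z$.}

\head{Proof.}Fix a small $\eta>0$ and put $\varpi=\sup_{|y-z|\le2\eta}|\nabla G(y)-\nabla G(z)|$. Take $\delta$ from Lemma 1. Since the characteristics of $Z$ are locally bounded, we can decrease $\delta$ so that $\PP_p(\sup_{t\le\delta}|Z_t-z|>\eta)\le\eta^2$ for all $p$ near $z$. Couple the processes started at $p$ and $p'$, let $\tau_D$ refer to $Z$, and put
\[
\tau=\tau_D\wedge\delta,\qquad A=\{\tau_D>\delta\}\cup\{|Z_\tau-z|>\eta\}.
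\]
By Green regularity $\PP(A)\le2\eta^2$ for $p$ near $z$.

We use \eqref{dpp} with equality at $p$ and with inequality at $p'$. Up to time $\delta$ the two discount factors are within $K\delta$ of $1$, and within $K\int_0^\delta\rho_s\,ds$ of each other. Hence \eqref{c1} gives
\[
V(p)-V(p')\le\EE\big[V(Z_\tau)-V(Z'_\tau)\big]+K\delta r .
\]
Outside $A\cup\{|\xi_\tau|>\eta\}$ we have $Z_\tau\in D$, and so
\[
V(Z_\tau)-V(Z'_\tau)\le G(Z_\tau)-G(Z'_\tau)\le\nabla G(z)\cdot\pi(\xi_\tau)+\varpi\rho_\tau .
\]
On that event the left-hand side is still at most $\nabla G(z)\cdot\pi(\xi_\tau)+K\rho_\tau$. By \eqref{c1}--\eqref{c3},
\[
V(p)-V(p')\le\nabla G(z)\cdot(p-p')+K(\eta+\varpi)\,|p-p'|
\]
for $p,p'$ near $z$. Interchanging $p$ and $p'$ and letting $\eta\downarrow0$ proves \eqref{fit}. \qed

\head{Remark 4.}The hypothesis that $V$ is bounded and Lipschitz takes the place of the interior differentiability and of the integrability conditions (4.4)--(4.7) in \cite[Theorem 8]{DP}. It holds whenever $G$, $H$, $\lambda$ are bounded and Lipschitz and $\inf\lambda$ is large enough. To see this, use the same stopping time for $Z$ and $Z'$ in \eqref{V} and apply $\EE[e^{-K\tau}\rho_\tau]\le Kr$. This bound follows from \eqref{super} under (S), and from the supermartingale $e^{-2Kt}|\xi_t|^2$ under (L).

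\head{Example 5 (The exponents are sharp).}Let $n=1$, $\lambda=1$, $G=0$ and $\varphi=\tanh$. In both cases below $H$ is bounded and Lipschitz, $V=\varphi^+$, and $0$ is a Green regular boundary point at which $V$ is not differentiable.

\step1 Let $dZ=(1\wedge|Z|)^\gamma dB$ with $1/2\le\gamma<1$, and let $H=\varphi-\frac12(1\wedge|x|)^{2\gamma}\varphi''$. The origin is absorbing, so $Z$ does not change sign. The reward of a stopping time $\tau$ equals $\varphi(x)-\EE_x[e^{-\tau}\varphi(Z_\tau)]$, and $H$ has the sign of $x$. Hence $V=\varphi^+$. Since $\int_0^1y^{1-2\gamma}dy<\infty$, the mean exit time from $(0,1)$ tends to $0$ as $x\downarrow0$, and the exit is at $1$ with probability $x$. Thus $0$ is Green regular. So no H\"older condition can replace the Lipschitz condition in (L).

\step2 Let $\alpha<1$ and $F(x)=\int(\varphi^+(x+y)-\varphi^+(x))|y|^{-1-\alpha}dy$. This function is bounded and $(1-\alpha)$-H\"older, it is Lipschitz outside every neighbourhood of $0$, and $F(0)>0$. Take a smooth cut-off $\zeta$ that equals $1$ near $0$ and has compact support in $\{F>0\}$. Put $b=0$, $\kappa=1-\zeta+\zeta F(0)/F$ and $H=\varphi^+-\kappa F$. Then $\kappa F=(1-\zeta)F+\zeta F(0)$ is Lipschitz. The reward of $\tau$ equals $\varphi^+(x)-\EE_x[e^{-\tau}\varphi^+(Z_\tau)]$, so $V=\varphi^+$. The process is a time change of a symmetric stable process, so $0$ is probabilistically regular for $D^\circ=(-\infty,0)$ and also Green regular. So Theorem 3 fails for $\beta=1-\alpha$.

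\section{Freezing the coefficients}

From now on we assume (E) at a point $z\in\partial C$. This section derives the estimate for $u_t$ on which the main theorem rests.

\step1 \emph{Bounds on the derivatives}. Write $Q_r(t,x)=\{(s,y):|s-t|<r^2,\ |y-x|<r\}$. We use the linear $W^{1,2}_q$ theory \cite[Chapter VII]{Li} and It\^o's formula for $W^{1,2}_q$ functions with $q>d+2$ \cite[Section 2.10]{Kr}. We also use two facts about strong solutions of $\varphi_t+\frac12\tr(a\nabla^2\varphi)=f$.

(a) If $\varphi\ge0$ and $f$ is bounded in $Q_{2Rr}(t,x)$, where $R\ge2$, then $\varphi(t+r^2,y)\le K_R(\varphi(t,x)+r^2)$ for $|y-x|\le Rr$. This is the Harnack inequality of Krylov and Safonov \cite[Chapter VII]{Li}.

(b) If $f$ is Dini continuous in $Q_r(p)$, where $r\le1$, then $\varphi$ is $C^{1,2}$ there, and $|\varphi_t(p)|+|\nabla^2\varphi(p)|\le K(1+r^{-2}\sup_{Q_r(p)}|\varphi|)$ (see \cite{Wa,DEK}).

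The next lemma is of a familiar kind (compare \cite{BDM,CPS,LM}).

\head{Lemma 6.}\emph{In a neighbourhood of $z$ the function $u$ is $C^{1,2}$ on $C$, the gradient $\nabla u$ is continuous, and the weak derivatives $u_t$ and $\nabla^2u$ are bounded. Moreover, for a Dini continuous function $f$,
\begin{equation}\label{obst}
u_t+\tfrac12\tr(a\nabla^2u)=f\,1_C\ \text{ a.e.},\qquad f\ge0\ \text{ a.e. on }D .
\end{equation}}

\head{Proof.}1. Fix a smooth decreasing function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. In a small cylinder $Q$ centred at $z$ solve
\[
\mathcal Au^\eps+\tilde H=-\tilde H^-\chi(u^\eps/\eps),
\]
with $u^\eps=u$ on the terminal and lateral boundary. The right-hand side is bounded uniformly in $\eps$. The linear theory and Schauder's fixed point theorem give a solution in $C(\bar Q)\cap W^{1,2}_{q,\rm loc}(Q)$ for all $q<\infty$.

On $\{u^\eps<0\}$ we have $\mathcal Au^\eps=-\tilde H^+\le0$, so $u^\eps\ge0$ by the minimum principle. It\^o's formula for $G$ shows that, until $Z$ leaves $Q$, \eqref{dpp} holds with $(u,\tilde H)$ in place of $(V,H)$. We compare this with It\^o's formula for $u^\eps$. Stopping on entry into $D$ or exit from $Q$ gives $u\le u^\eps$. Stopping on entry into $\{u^\eps\le\eps\}$ or exit from $Q$ gives $u^\eps\le u+\eps$.

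By the interior estimates $u\in W^{1,2}_{q,\rm loc}(Q)$ for all $q<\infty$, and $\mathcal Au+\tilde H\le0$ a.e., with equality on $C$. In particular $u$ and $\nabla u$ are locally H\"older continuous. The derivatives of $u$ vanish a.e.\ on $D$. Hence \eqref{obst} holds with $f=\lambda u-b\cdot\nabla u-\tilde H$.

\step2 Let $(t,x)\in D$ be near $z$ and put $S(r)=\sup_{Q_r(t,x)}u$. Start $Z$ in $Q_r(t,x)$ and stop it at time $t+r^2$, or earlier if $|X-x|$ reaches $Rr$. The second case has probability at most $KR^{-4}$, which is below $1/(2R^2)$ for a fixed large $R$. It\^o's formula and (a) give $S(r)\le Kr^2+S(Rr)/(2R^2)$ for small $r$. Iterating this we get $S(r)\le Kr^2$.

For $p\in C$ near $z$ take the largest $r$ with $Q_r(p)\subset C$. This cylinder lies in $Q_{2r}(p')$ for some $p'\in D$, so $u\le Kr^2$ on it. Now (b) bounds $u_t(p)$ and $\nabla^2u(p)$. \qed

\step2 \emph{Frozen problems}. We multiply $u$ by a smooth cut-off that equals $1$ near $z$, and keep the notation. Then $u\ge0$ is defined on $\R^{1+d}$, has compact support, and satisfies $|u_t|+|\nabla^2u|\le M$. Let $\omega$ be a common Dini modulus of $a$ and $f$, positive on $(0,\infty)$.

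Fix a point $p$ near $z$. After an affine change of variables we may assume that $p=0$ and $a(p)=I$. \emph{All constants below are uniform in $p$.} Put $L=\partial_t+\frac12\Delta$, $f_0=f(p)$ and $e=K\omega(\|\cdot\|)$. Then, almost everywhere on $\R^{1+d}$,
\begin{equation}\label{ineq}
\min(f_0,0)-e\le Lu\le f_0+e,\qquad Lu\ge f_0-e\ \text{ on }\{u>0\}.
\end{equation}
Near $z$ this follows from Lemma 6. Elsewhere it holds because $Lu$ is bounded and $\omega$ is bounded below.

Let $W$ be a standard Brownian motion with semigroup $P_s$. We call a function $Y$ on a time strip \emph{harmonic} if $Y(t,\cdot)=P_sY(t+s,\cdot)$, and \emph{subharmonic} if $\le$ holds instead. From the Gaussian density we read off that
\begin{equation}\label{harn}
P_s\varphi\ge(h/s)^{d/2}P_h\varphi\quad\text{for }\varphi\ge0\text{ and }0<h\le s .
\end{equation}
For $0<r\le1$ we use the weight
\[
\Psi_r(t,x)=1+\frac{|x|^2+d(r-t)}r\qquad(0\le t\le r).
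\]
It is harmonic and decreasing in $t$, and for fixed $x$ it varies by a factor of at most $1+d$.

Put $\eps_r=r\,\omega(\sqrt r)$. Let $v^r$ be the bounded solution on $[-r,r]\times\R^d$ of
\begin{equation}\label{frozen}
Lv^r=f_0-f_0^+\chi(v^r/\eps_r),\qquad v^r(r,\cdot)=u(r,\cdot).
\end{equation}
The nonlinearity is smooth, bounded and Lipschitz. So $v^r$ exists, is continuous, and is smooth for $t<r$.

\head{Lemma 7.}\emph{After increasing $M$ we have $|v^r_t|\le M$. The positive and negative parts of $v^r_t$, and of $v^r(t,x)-v^r(t-s,x)$ for fixed $s>0$, are subharmonic. Moreover,
\begin{equation}\label{approx}
|u-v^r|\le Kr\,\omega(\sqrt r)\,\Psi_r\quad\text{on }[0,r]\times\R^d .
\end{equation}}

\head{Proof.}The right-hand side of \eqref{frozen} increases with $v^r$ and does not depend on time. So the difference $\varphi(t,x)=v^r(t,x)-v^r(t-s,x)$ solves $L\varphi=k\varphi$ with a bounded $k\ge0$. By the Feynman--Kac formula $\varphi^+$ and $\varphi^-$ are subharmonic. Also
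\[
|\varphi(r,\cdot)|\le|P_su(r,\cdot)-u(r,\cdot)|+|f_0|s\le Ks,
\]
so $|\varphi|\le Ks$ everywhere. Dividing by $s$ and letting $s\downarrow0$ gives the claims about $v^r_t$.

On $\{u>v^r\}$ either $u>0$, or $v^r<0$ and then $Lv^r=\min(f_0,0)$. In both cases \eqref{ineq} gives $L(u-v^r)\ge-e$. On $\{v^r>u+\eps_r\}$ we have $Lv^r=f_0$, so $L(v^r-u)\ge-e$. By concavity of $\omega$ we have $e\le K\omega(\sqrt r)\Psi_r$ on $[0,r]\times\R^d$. It\^o's formula, applied up to the exit of $(t,W_t)$ from each of the two sets, now gives \eqref{approx}. \qed

\step3 \emph{Stability of the time derivative}. Uniform closeness of two functions normally says nothing about their derivatives. The next lemma shows that subharmonicity changes this, with a linear loss.

\head{Lemma 8.}\emph{Let $v$ and $g$ be continuous on $[0,r)\times\R^d$, with continuous time derivatives. Let $Y\ge\theta$ be harmonic there, where $\theta>0$ is a constant. Suppose that $(v_t)^+$ is subharmonic and that
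\[
|v_t|\le M,\qquad g_t\le Y,\qquad|v-g|\le\eps r\,\Psi_r .
\]
Then $v_t\le Y+K\eps\,\Psi_r$ on $[0,r/2]\times\R^d$, where $K$ depends only on $d$ and $M/\theta$.}

\head{Proof.}Write $\Psi=\Psi_r$. For $t<r$ let $S(t)\in[0,M]$ be the least $S\ge0$ with $v_t\le Y+S\Psi$ on $[0,t]\times\R^d$. Fix $t$, write $S=S(t)$, and put $N=Y+S\Psi-(v_t)^+$. On $[0,t]\times\R^d$ this function is non-negative, $-N$ is subharmonic, and
\begin{equation}\label{N}
N\ge\frac\theta{\theta+M}\,(Y+S\Psi-v_t).
\end{equation}
Indeed, the bracket equals $N$ where $v_t\ge0$. Where $v_t<0$ it is at most $N+M$, and $N\ge\theta$.

Let $0\le t'<t$ and $h=(t-t')/2$. By \eqref{harn} we have $N(t',\cdot)\ge2^{-d/2}P_hN(t'+s,\cdot)$ for every $s\in[h,2h]$. The kernel $P_h$ does not depend on $s$, so we can average over $s$ at a fixed point $y$ of space. Since $Y-v_t\ge\partial_t(g-v)$,
\[
\frac1h\int_h^{2h}(Y+S\Psi-v_t)(t'+s,y)\,ds\ge\Big(\frac S{1+d}-\frac{2\eps r}h\Big)\Psi(t'+h,y).
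\]
Combining this with \eqref{N} and the harmonicity of $\Psi$ gives $N(t',\cdot)\ge(cS-2\eps r/h)\Psi(t',\cdot)$, where $c=2^{-d/2}\theta/((\theta+M)(1+d))$. The same argument applies at all times before $t'$, with a larger $h$. Hence
\[
S(t')\le(1-c)\,S(t)+\frac{4\eps r}{t-t'} .
\]
Take $\gamma=1-c/2$ and iterate along the times $r(1-\gamma^j/2)$, $j\ge0$. Since $S\le M$, we get
\[
S(r/2)\le\sum_{j\ge0}(1-c)^j\frac{8\eps}{\gamma^j(1-\gamma)}=K\eps ,
\]
as claimed. \qed

\step4 \emph{Iteration over the scales}. Fix a sign $\iota\in\{-1,1\}$, a level $\theta>0$ and $r\in(0,1]$. Put
\[
t_k=8^{-k}r,\qquad w_k=\iota\,\partial_tv^{t_k},\qquad\Omega(r)=\sum_{k\ge0}\omega(\sqrt{t_k}).
\]
By \eqref{dini} we have $\Omega(r)\to0$ as $r\downarrow0$. Define the events
\begin{equation}\label{Ek}
E_k=\big\{w_k(t,W_t)\le\theta\ \text{ for some }t\in[t_{k+1},t_k/2]\big\}.
\end{equation}
From here on constants may depend on $\theta$, and $W_0=0$ unless another starting point is indicated.

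\head{Proposition 9.}\emph{Let $Y_0\ge\theta$ be harmonic on $[0,r/2]\times\R^d$, with $w_0\le Y_0$ there. If the right derivative $\partial_t^+u(0)$ exists, then
\begin{equation}\label{key}
\iota\,\partial_t^+u(0)\le\theta+\EE\big[(Y_0-\theta)(r/2,W_{r/2});\ \text{no $E_k$ occurs}\,\big]+K\Omega(r).
\end{equation}
In particular $\iota\,\partial_t^+u(0)\le Y_0(0)+K\Omega(r)$.}

\head{Proof.}We construct harmonic functions $Y_k\ge\theta$ on $[0,t_k/2]\times\R^d$ with $w_k\le Y_k$. Given $Y_k$, put
\[
\hat Y_k(t,x)=\theta+\EE_{t,x}\big[(Y_k-\theta)(t_k/2,W_{t_k/2});\,E_k^c\big]\quad\text{for }t\le t_{k+1}.
\]
This function is harmonic and at least $\theta$. By Lemma 7 the process $(w_k-\theta)^+(t,W_t)$ is a bounded continuous submartingale. Stop it at its first zero in $[t_{k+1},t_k/2]$, or at $t_k/2$ if there is none. This gives $w_k\le\hat Y_k$.

By \eqref{approx} we have $|v^{t_{k+1}}-v^{t_k}|\le K\omega(\sqrt{t_k})\,t_{k+1}\Psi_{t_{k+1}}$ on $[0,t_{k+1}]\times\R^d$. Lemma 8, with $v=\iota v^{t_{k+1}}$ and $g=\iota v^{t_k}$, shows that we may take
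\[
Y_{k+1}=\hat Y_k+K\omega(\sqrt{t_k})\,\Psi_{t_{k+1}} .
\]
We unwind this recursion by the Markov property and drop the indicators from the terms that contain a weight. The weights are harmonic and equal $1+d$ at the origin. So $\limsup_kY_k(0)$ is at most the right-hand side of \eqref{key}.

Let $0<\eta<1/2$. By \eqref{harn} we have $Y_k(s,0)\le(1-2\eta)^{-d/2}Y_k(0)$ for $0\le s\le\eta t_k$. Integrating $w_k\le Y_k$ in time and using \eqref{approx}, we find
\[
\iota\,\frac{u(\eta t_k,0)-u(0,0)}{\eta t_k}\le(1-2\eta)^{-d/2}\,Y_k(0)+\frac{K\omega(\sqrt{t_k})}\eta .
\]
Let $k\to\infty$ and then $\eta\downarrow0$. \qed

\section{Continuity of the time derivative}

We can now prove the main result. The subharmonicity of $(u_t)^\pm$ for constant coefficients, and its use in a blow-up, are classical (see \cite{CF,CPS,BDM}). Here Proposition 9 takes its place.

\head{Theorem 10.}\emph{Let the problem \eqref{V} be well posed, with finite or infinite horizon, and assume {\rm(E)} at $z=(t,x)\in\partial C$. Then the limit
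\[
m(z)=\lim_{s\downarrow0}\frac{(V-G)(t+s,x)}s
\]
exists, and
\begin{equation}\label{lims}
0\le\liminf_{C\ni p\to z}(V_t-G_t)(p)\le\limsup_{C\ni p\to z}(V_t-G_t)(p)=m(z).
\end{equation}
Continuous smooth fit \eqref{fit} holds at $z$, jointly in time and space, if and only if $m(z)=0$. This is the case whenever $z$ is probabilistically regular for $D$.}

\emph{Consequently, $V$ is continuously differentiable on every open set on which {\rm(E)} holds locally and in which all points of $\partial C$ are probabilistically regular for $D$.}

\head{Proof.}(I): We first prove \eqref{lims} and the equivalence.

\step1 Let $p\in C$ be near $z$, normalised as in Section 5. Fix $\iota$, $\theta$, $r$ and $\eta\in(0,1)$, and put
\[
g(t,x)=\frac\iota{\eta r}\int_0^{\eta r}v^r(t-s,x)\,ds,\qquad\varphi(x)=\theta\vee\iota\,\frac{u(r,x)-u(r-\eta r,x)}{\eta r}.
\]
By Lemma 7 we have $|\iota v^r-g|\le M\eta r$, and $(g_t)^+$ is subharmonic up to time $r$. Hence \eqref{approx} gives
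\[
g_t(t,\cdot)\le Y(t,\cdot):=P_{r-t}\varphi+K\eta^{-1}\omega(\sqrt r)\,\Psi_r(t,\cdot).
\]
By Lemma 8 we can use $Y_0=Y+K\eta\Psi_r$ in Proposition 9. In the original coordinates, with $p=(t,x)$ and $y=x+a(p)^{1/2}W_r$, the result is
\begin{equation}\label{usc}
\iota\,u_t(p)\le\EE\Big[\theta\vee\iota\,\frac{u(t+r,y)-u(t+r-\eta r,y)}{\eta r}\Big]+K\Big(\eta+\frac{\omega(\sqrt r)}\eta+\Omega(r)\Big).
\end{equation}
The right-hand side is continuous in $p$.

\step2 From now on we normalise so that $z=0$ and $a(z)=I$. Let $m_\iota=\limsup_{C\ni p\to z}\iota\,u_t(p)$. Suppose that $m_\iota>0$ and take $\theta=m_\iota/2$. Letting $p\to z$, we see that \eqref{usc} holds with $m_\iota$ on the left and $p=z$ on the right.

Since $u$ and $\nabla u$ vanish at $z$, Lemma 6 shows that the functions $u(\delta t,\sqrt\delta\,x)/\delta$ are precompact under locally uniform convergence. Let $u_0$ be any limit along a sequence $\delta\downarrow0$. Then $u_0\ge0$, $u_0(0)=0$, $u_0$ is Lipschitz in time, and $\iota\,\partial_tu_0\le m_\iota$ a.e. Take $r=\delta t$ in \eqref{usc}, let $\delta\downarrow0$ along the sequence, and then let $\eta\downarrow0$. This gives
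\[
m_\iota\le\EE\big[\theta\vee\iota\,\partial_tu_0(t,W_t)\big]\quad\text{for a.e. }t>0 .
\]
The integrand is at most $m_\iota$, and $\theta<m_\iota$. So $\iota\,\partial_tu_0=m_\iota$ a.e.\ on $\{t>0\}$, and by continuity
\begin{equation}\label{blow}
u_0(t,x)=u_0(0,x)+\iota\,m_\iota\,t\quad\text{for all }t\ge0\text{ and }x\in\R^d .
\end{equation}
For $\iota=-1$ this contradicts $u_0\ge0$. Hence $m_{-1}\le0$, which is the first inequality in \eqref{lims}. In particular $m_1\ge0$.

If $m_1>0$, then \eqref{blow} gives $u_0(1,0)=m_1$ for every limit $u_0$. So $m(z)$ exists and equals $m_1$, and \eqref{fit} fails. If $m_1=0$, then the essential supremum of $|u_t|+|\nabla u|$ over a shrinking neighbourhood of $z$ tends to zero. So \eqref{fit} holds and $m(z)=0$.

\medskip
(II): Now suppose that $m=m(z)>0$. We show that $z$ is not probabilistically regular for $D$.

\step3 Apply Proposition 9 at $p=z$, with $\iota=1$, $\theta=m/2$ and $Y_0\equiv M$. For all sufficiently small $r$ we have $K\Omega(r)\le m/4$, and then
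\begin{equation}\label{pos}
\PP(\text{no $E_k$ occurs})\ge\frac m{4M}.
\end{equation}
Fix such an $r$. For $s<s'$, the correlation between a function of $W_s$ and a function of $W_{s'}$ is at most $(s/s')^{1/2}$, as the expansion in Hermite polynomials shows (Gebelein's inequality). For $j<k$, the event $E_k$ depends on the path before $t_k/2$, and $E_j$ depends on the path after $t_{j+1}$. So by the Markov property
\[
|\operatorname{Cov}(1_{E_j},1_{E_k})|\le2\cdot8^{(j-k)/2}\sqrt{\PP(E_j)\PP(E_k)} .
\]
Thus $N_l=\sum_{k\le l}1_{E_k}$ satisfies $\operatorname{Var}N_l\le K\,\EE N_l$. Chebyshev's inequality gives $\PP(N_l=0)\,\EE N_l\le K$. With \eqref{pos} we conclude that
\begin{equation}\label{sumE}
\sum_k\PP(E_k)<\infty .
\end{equation}

\step4 Next we pass from derivatives to differences. Put $s_k=k^{-2/3}t_k$, and consider only $k$ so large that $s_k\le t_k/16$. Let
\[
F_k=\big\{v^{t_k}(t,W_t)-v^{t_k}(t-s_k,W_t)\le\theta s_k/2\ \text{ for some }t\in[t_k/4,t_k/2]\big\}.
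\]
Suppose that $F_k$ occurs at time $t$. Since $w_k\ge-M$, the set of $s\in[0,s_k]$ with $w_k(t-s,W_t)\le\theta$ has measure at least $\theta s_k/(2\theta+2M)$. For each such $s$ the shifted path $W_{\cdot+s}$ belongs to $E_k$. Hence
\[
\PP(F_k)\le K\sup_{0\le s\le s_k}\PP(W_{\cdot+s}\in E_k).
\]
On the time interval $[t_{k+1},\infty)$, the law of the shifted path has a density $h$ with respect to the law of $W$. It is the ratio of the Gaussian densities with variances $t_{k+1}+s$ and $t_{k+1}$, evaluated at $W_{t_{k+1}}$. A direct computation gives
\[
\EE(h-1)^2=(1-s^2/t_{k+1}^2)^{-d/2}-1\le Kk^{-4/3}.
\]
By the Cauchy--Schwarz inequality, $\PP(W_{\cdot+s}\in E_k)\le2\PP(E_k)+Kk^{-4/3}$. So $\sum_k\PP(F_k)<\infty$ by \eqref{sumE}, and almost surely only finitely many $F_k$ occur.

\step5 Finally we return to the diffusion. Start it at $z$ and take for $W$ its driving Brownian motion, extended if necessary beyond the exit time $\tau_Q$ from a small cylinder $Q$ centred at $z$. The sequence $\omega(\sqrt{t_k})$ is decreasing and summable, so it is $O(1/k)$. The diffusion coefficient equals $I$ at $z$. Doob's inequality and the concavity of $\omega$ therefore give
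\[
\EE\sup_{t\le t_k\wedge\tau_Q}|X_t-W_t|^2\le K\,\EE\int_0^{t_k\wedge\tau_Q}\omega(\|Z_s\|)^2ds+Kt_k^2\le Kk^{-2}t_k .
\]
By the Borel--Cantelli lemma, almost surely and for all large $k$,
\[
t_k<\tau_Q,\qquad\sup_{t\le t_k}|X_t-W_t|^2\le k^{-3/4}t_k,\qquad\sup_{t\le t_k}|W_t|^2\le k^{1/4}t_k .
\]
Take such a $k$, and suppose that $(t,X_t)\in D$ for some $t\in[t_k/4,t_k/2]$. Both $u$ and $\nabla u$ vanish at this point, so $u(t,W_t)\le Mk^{-3/4}t_k$. Also $u(t-s_k,W_t)\ge0$. By \eqref{approx}, the functions $u$ and $v^{t_k}$ differ by at most $Kk^{-1}k^{1/4}t_k$ at the points $(t,W_t)$ and $(t-s_k,W_t)$. Therefore
\[
v^{t_k}(t,W_t)-v^{t_k}(t-s_k,W_t)\le Kk^{-3/4}t_k\le\theta s_k/2
\]
if $k$ is large, and $F_k$ occurs.

By Step 4, almost surely $Z$ visits $D$ during only finitely many of the intervals $[t_k/4,t_k/2]$. The same holds with $r/2$ and $r/4$ in place of $r$, and the three families of intervals cover $(0,r/2]$. So almost surely $Z$ avoids $D$ during some interval $(0,\delta)$. This proves (II).

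The last assertion of the theorem follows because $V$ is $C^1$ on $C$, by Step 1 of the proof of Lemma 6 and (b), and equals $G$ on $D$. \qed

\head{Remark 11.}Probabilistic regularity cannot simply be omitted, as the solution $u=t^+$ of \eqref{obst} with $f=1$ shows (see \cite{BDM}). Without it, Theorem 10 says that $V_t$ can be discontinuous only at irregular points of $D$, which form a semipolar set.

The criterion $m(z)=0$ is often easy to check. By \eqref{blow} it holds as soon as $D$ contains a sequence $(t+s_i,x_i)$ with $s_i\downarrow0$ and $|x_i-x|^2=O(s_i)$. In particular it holds at every boundary point if the stopping set increases with time. This extends the results on monotone solutions in \cite{CF,BDM} to Dini coefficients in any dimension.

Since (E) is local, $G$ may be non-smooth away from $z$. For instance, the price of an American put with a positive Dini continuous local volatility $\sigma(t,x)$ is $C^1$ at every probabilistically regular point of the exercise boundary before maturity. Constant volatility is the case of \cite[Examples 12 and 17]{DP}.

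\head{Example 12 (The Dini condition is sharp).}Let $\omega$ be any concave modulus of continuity for which \eqref{dini} fails. We construct a problem with $d=1$ and $b=\lambda=0$, with $G=0$ and $H=-1$ near $z=(0,0)$, and with $a$ of modulus $\omega$. In it $z$ is probabilistically regular for $D$, but $V$ is not differentiable at $z$.

\step1 Fix a small $\eps>0$. There is a smooth function $\ell:(0,\infty)\to[0,1/2]$, constant on $[1,\infty)$, such that
\[
s|\ell'(s)|+s^2|\ell''(s)|+s^3|\ell'''(s)|\le\eps\,\omega(s),
\]
and such that $\ell=0$ on $[s_i,2s_i]$ and $\ell(s_i')=1/2$ for two sequences $s_i,s_i'\downarrow0$. Indeed, the bound allows $\ell$ to change by $c\,\eps\,\omega(2^{-k})$ across the $k$-th dyadic interval, and these numbers have an infinite sum.

With $\varrho=(t^2+x^4)^{1/4}$ put
\[
\varphi(t,x)=\ell(\varrho)\,t+(1-\ell(\varrho))\,x^2,\qquad a=\frac{1-\varphi_t}{\frac12\varphi_{xx}},\qquad a(0,0)=1 .
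\]
We have $\varphi_t=\ell+O(\eps\omega(\varrho))$ and $\frac12\varphi_{xx}=1-\ell+O(\eps\omega(\varrho))$, and the error terms vanish for $\varrho\ge1$. Differentiating once more gives
\[
|a-1|+\varrho|a_x|+\varrho^2|a_t|\le K\eps\,\omega(\varrho\wedge1).
\]
Since $\omega(s)/s$ decreases, it follows for small $\eps$ that $a$ has modulus $\omega$ and that $3/4\le a\le5/4$.

\step2 Let $dX=\sqrt a\,dB$ on the time interval $[-1,1]$, and let $H=-1$ and $G=\zeta(t)\varphi$. Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ for $t\le1/2$, and $\zeta(1)=1$. For $t\ge0$ we have $\varphi\ge G$, with equality at $t=1$, and $\varphi_t+\frac12a\varphi_{xx}+H=0$ away from $z$. Hence $V=\varphi$ for $t\ge0$. Thus $z\in\partial C$, and
\[
V(t,0)/t=\ell(\sqrt t)
\]
oscillates between $0$ and $1/2$ as $t\downarrow0$. So $V$ is not differentiable at $z$, although it is smooth on $C$, where $a$ is smooth.

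\step3 The set $D$ contains the segments $[s_i^2,4s_i^2]\times\{0\}$ for large $i$. Under $\PP_z$ the process $X$ is a time-changed Brownian motion, and during $[s_i^2,4s_i^2]$ its clock covers $[5s_i^2/4,3s_i^2]$. So it hits each segment with a probability bounded away from zero. By Blumenthal's law $z$ is probabilistically regular for $D$.

Taking instead $a=1$ and $H=-\varphi_t-\frac12\varphi_{xx}$ shows that the Dini condition on $\tilde H$ is sharp as well. Adding independent Brownian coordinates gives examples in every dimension. Thus \eqref{dini} is necessary and sufficient for probabilistic regularity to imply $C^1$ regularity for all data of modulus $\omega$.

\end{document}
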